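\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lgcd}{lgcd}
\DeclareMathOperator{\row}{row}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\pred}[1]{\langle #1 \rangle}

\begin{document}

\title[Active learning of monoidal transducers]{Active learning of monoidal
  transducers:\\ an elementary proof and a corrected bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that Aristote's algorithm learns the minimal
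  deterministic transducer with outputs in a monoid, under the original
  hypotheses. A cancellation lemma, an induction on words and two counting
  arguments replace the categorical framework. For a target with $n$ states we
  show that the set of prefixes is updated at most $n$ times, which improves the
  published bound. The published bound on updates to the set of suffixes is
  false as stated: we give a two-state counter-example, and prove the bound for
  a corrected notion of rank.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A \emph{monoidal transducer} reads a word over an alphabet $A$
deterministically and multiplies together elements of a monoid $M$ along the
way. It thus computes a partial function $\cL$ from $A^*$ to $M$. Free monoids
give the classical subsequential transducers, whose minimization is surveyed in
\cite{Cho03}.

\subsection*{Active learning of monoidal transducers}

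In Angluin's model \cite{Ang87}, a learner may ask for the value of $\cL$ on a
word (a \emph{membership query}), or propose a transducer and receive either a
confirmation or a word on which it is wrong (an \emph{equivalence query}). Vilar
\cite{Vil96} showed how to learn subsequential transducers in this way, and
Aristote \cite[Algorithm~2]{Ari25} extended the method to monoids with greatest
common left-divisors and suitable cancellation properties. The algorithm
enlarges a set $Q$ of prefixes and a set $T$ of suffixes until the values of
$\cL$ on $QT \cup QAT$ yield the minimal transducer $\Min\cL$.

The main theorem of that work \cite[Theorem~4.3]{Ari25} states that the
algorithm is correct, and that it terminates if $\Min\cL$ has a finite number
$n$ of states and $M$ is right-n\oe{}therian. It also bounds the number of
updates to $Q$ by $3n + \rk(\Min\cL)$ and the number of updates to $T$ by
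$n + \rk(\Min\cL)$. Here
\begin{equation}
  \label{eq:printed-rank}
  \rk(\Min\cL) = \sum_s \rk(\lgcd(\cL_s)),
\end{equation}
where $\cL_s$ is the function recognized from the state $s$, and the rank of an
element of $M$ measures the length of its chains of divisors.

The proof in \cite{Ari25} rests on the correctness and termination theorem for
the categorical algorithm of Colcombet, Petri\c{s}an and Stabile
\cite[Theorem~26]{CPS21}, which is proved using minimal biautomata. To apply it,
one constructs countable powers and a factorization system in a Kleisli
category, determines the n\oe{}therian objects of that category, and identifies
the concrete algorithm with the abstract one. The proof below needs none of
these steps and invokes no external result.

\subsection*{The bound on the number of suffixes}

One clause of the theorem has to be corrected. Every state of $\Min\cL$
recognizes a left-coprime function, so the sum \eqref{eq:printed-rank} is always
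zero, and the theorem claims that $T$ is updated at most $n$ times. The proof,
through \cite[Lemma~4.2]{Ari25}, suggests a second reading of $\rk(\Min\cL)$:
the sum of the ranks of those termination values that are defined. The bound
fails under both readings. (The notation is that of Sections
\ref{sec:transducers} and~\ref{sec:learning}.)

\begin{lem}
  \label{lem:counter-example}
  Let $k \ge 3$ and $A = \{a_1, \dots, a_k\}$, let $M$ be the free commutative
  monoid on $\alpha_1, \dots, \alpha_k$, and put
  $\omega_i = \prod_{j \ne i} \alpha_j$. Let $\cL(a_i w) = \omega_i$ for all
  $w \in A^*$, and let $\cL$ take on the empty word $e$ either the value
  $\alpha_1 \cdots \alpha_k$ or no value. Then $\Min\cL$ has two states, yet
  every run of the algorithm needs at least $k$ updates to $T$ to reach an
  equivalence query. If $\cL(e)$ is undefined, the only termination value of
  $\Min\cL$ is the unit $\varepsilon$, which has rank $0$.
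\end{lem}
\begin{proof}
  The function $\cL$ is left-coprime and not constant, while its residuals by
  non-empty words are constant. So $\Min\cL$ has two states, which recognize
  $\cL$ and the constant function $\varepsilon$.

  A hypothesis is built only if the defined values of $\cL$ on $T$ form a
  non-empty family whose left-gcd divides every $\cL(a_i) = \omega_i$. If no
  word of $T$ starts with $a_i$, then $\alpha_i$ divides all these values but
  not $\omega_i$. So $T$ must contain at least $k$ non-empty words, and each
  update adds a single word.
\end{proof}

The repair is to take in \eqref{eq:printed-rank} the left-gcds of the
\emph{restrictions} of $\cL_s$ to sets of suffixes, since these are what the
learner sees. We write $\rk^*$ for the resulting quantity
(Definition~\ref{def:rank}).

\subsection*{Structure and contributions}

Section~\ref{sec:transducers} contains the facts we need about $M$ and the
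construction of $\Min\cL$. The latter is the usual Myhill--Nerode construction,
as in \cite{Cho03} for free monoids and \cite{Ger18,Ari25} for more general
ones. Section~\ref{sec:learning} analyzes the algorithm. We measure progress on
the target, by the states that $Q$ reaches and by what $T$ observes of them.
This idea comes from the categorical termination proofs \cite{US20,CPS21,HKRSS},
where it appears as a chain of subobjects and a chain of quotients. Direct
analyses of related algorithms were given by Vilar \cite{Vil96} for free monoids
and by Pasti et al.\ \cite{PKS24} for semifields, in which every non-zero output
is invertible.

Our contributions are:
\begin{itemize}
\item an elementary proof of correctness and termination, for the algorithm and
  the whole class of monoids of \cite{Ari25};
\item the bound $n$ on updates to $Q$, so that at most $n+1$ equivalence queries
  are made, whatever the ranks of the outputs;
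\item the bound $n + \rk^*(\Min\cL)$ on updates to $T$, in place of the one
  refuted above. It agrees with the printed bound for groups, and with its
  second reading whenever all termination values are defined.
\end{itemize}

\section{Monoidal transducers}
\label{sec:transducers}

We fix a countable alphabet $A$, with empty word $e$, and a monoid $M$, with
unit $\varepsilon$ and group of invertible elements $M^\times$.

\subsection{Monoids}

We represent undefined values by an additional absorbing element $\bot$. A
\emph{family} is a function from a countable set to $M \sqcup \{\bot\}$, and the
nowhere defined family is also written $\bot$. The monoid acts on families by
pointwise multiplication on the left.

\begin{defi}[divisibility]
  An element $\delta \in M$ \emph{left-divides} a family $f$ if $f = \delta g$
  for some family $g$. A \emph{left-gcd} of $f \ne \bot$ is a left-divisor of
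  $f$ that every left-divisor of $f$ left-divides. A family $f \ne \bot$ is
  \emph{left-coprime} if all its left-divisors are right-invertible. Two
  families are \emph{proportional}, written $f \sim f'$, if $f = \delta g$ and
  $f' = \delta' g$ for some family $g$ and some $\delta, \delta' \in M$.
\end{defi}

Restrictions of proportional families are proportional, and a family with a
left-coprime restriction is left-coprime.

Throughout we make the assumptions of \cite[Section~4]{Ari25}:
\begin{itemize}
\item[(H1)] \emph{left-cancellativity up to invertibles}: if
  $\delta f = \delta g$ for two families $f, g$, then $f = \chi g$ for some
  $\chi \in M^\times$;
\item[(H2)] \emph{right-coprime-cancellativity}: if $\delta g = \upsilon g$ and
  $g$ is left-coprime, then $\delta = \upsilon$;
\item[(H3)] every family other than $\bot$ has a left-gcd, unique up to
  invertibles on the right.
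\end{itemize}

\begin{defi}[n\oe{}therianity]
  Consider sequences $\gamma_0, \gamma_1, \dots$ in $M$ together with
  factorizations $\gamma_i = \gamma_{i+1}\upsilon_i$. The monoid is
  \emph{right-n\oe{}therian} if every infinite such sequence has an invertible
  $\upsilon_i$. The \emph{rank} $\rk\gamma \in \mathbb{N} \cup \{\infty\}$ is
  the supremum of the number of non-invertible $\upsilon_i$, over the sequences
  with $\gamma_0 = \gamma$.
\end{defi}

\begin{lem}
  \label{lem:monoid}
  The following hold.
  \begin{enumerate}
  \item $M$ is left-cancellative, and its right-invertible elements are
    invertible.
  \item If $\gamma$ is a left-gcd of $f = \gamma g$, then $g$ is left-coprime.
  \item If $\delta f = \upsilon g$ and $g$ is left-coprime, then $f \in Mg$.
  \item Proportionality is an equivalence relation. Its classes are $\{\bot\}$
    and the sets $Mg$ with $g$ left-coprime. Each $f \in Mg$ equals $\delta g$
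    for a unique $\delta$, which is invertible if $f$ is left-coprime.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) If $\delta\upsilon = \delta\nu$, apply (H1) to the families
  $(\varepsilon, \upsilon)$ and $(\varepsilon, \nu)$. The first coordinate gives
  $\chi = \varepsilon$, so $\upsilon = \nu$. If $\upsilon\nu = \varepsilon$,
  cancelling $\upsilon$ in $\upsilon\nu\upsilon = \upsilon$ gives
  $\nu\upsilon = \varepsilon$.

  (2) If $\eta$ left-divides $g$, then $\gamma\eta$ left-divides $f$ and hence
  $\gamma$. Cancelling $\gamma$ shows that $\eta$ is right-invertible.

  (3) A left-gcd of $\upsilon g$ has the form $\upsilon\xi$. By cancellation
  $\xi$ left-divides $g$, so it is invertible. Now $\delta$ left-divides
  $\upsilon\xi$, hence $\upsilon$. Writing $\upsilon = \delta\eta$ and
  cancelling $\delta$ gives $f = \eta g$.

  (4) Only $\bot$ is proportional to $\bot$. Any other family is $\upsilon g$
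  for a left-coprime $g$, by (H3) and (2). By (3), the families proportional to
  it are exactly those of $Mg$. These are proportional to one another, which
  gives transitivity. The last sentence follows from (H2) and (1).
\end{proof}

\subsection{The minimal transducer recognizing a function}

The \emph{residual} of a function $f \colon A^* \to M \sqcup \{\bot\}$ by a word
$u$ is $u^{-1}f \colon w \mapsto f(uw)$.

\begin{defi}[monoidal transducer]
  The \emph{configurations} over a set of states $S$ are the elements of
  $(M \times S) \sqcup \{\bot\}$. The monoid acts on them by
  $\delta(\upsilon, s) = (\delta\upsilon, s)$ and $\delta\bot = \bot$. A
  \emph{transducer} on $S$ consists of an initial configuration $c_0$, a
  configuration $s \odot a$ for all $s \in S$ and $a \in A$, and a termination
  value $\tau(s) \in M \sqcup \{\bot\}$ for all $s \in S$.

  We put $(\delta, s) \odot a = \delta(s \odot a)$ and
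  $\tau(\delta, s) = \delta\tau(s)$, let both operations preserve $\bot$, and
  extend $\odot$ to words. A configuration $c$ \emph{recognizes} the function
  $\sem{c} \colon w \mapsto \tau(c \odot w)$. A state $s$ recognizes
  $\sem{(\varepsilon, s)}$, and the transducer recognizes $\sem{c_0}$. A
  \emph{morphism} of transducers is a map on configurations that preserves
  $\bot$, $c_0$, $\odot$, $\tau$ and the action of $M$.

  A transducer is \emph{minimal} if its states are all reachable from $c_0$ and
  recognize left-coprime, pairwise non-proportional functions.
\end{defi}

\begin{lem}
  \label{lem:minimal}
  Every $\cL \colon A^* \to M \sqcup \{\bot\}$ is recognized by a minimal
  transducer $\Min\cL$, unique up to isomorphism.
\end{lem}
\begin{proof}
  Let $F$ consist of $\bot$ and of the functions proportional to a residual of
  $\cL$. This set is closed under residuals. Take as states one left-coprime
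  function from each class of $F \setminus \{\bot\}$. By
  Lemma~\ref{lem:monoid}(4), $(\delta, g) \mapsto \delta g$ identifies the
  configurations with $F$. Put $c_0 = \cL$, $g \odot a = a^{-1}g$ and
  $\tau(g) = g(e)$. Then $f \odot w = w^{-1}f$ and $\sem{f} = f$ for all
  $f \in F$, so this transducer is minimal and recognizes $\cL$.

  For any transducer recognizing $\cL$ whose states are all reachable,
  $c \mapsto \sem{c}$ takes values in $F$ and is a morphism to $\Min\cL$. Its
  image contains every residual of $\cL$, so it meets every class of $F$. If
  that transducer is minimal, the morphism is bijective by
  Lemma~\ref{lem:monoid}(4).
\end{proof}

This is the minimal transducer of \cite[Corollary~3.21]{Ari25}. The morphism
above also shows that no transducer recognizing $\cL$ has fewer states.

\section{Learning the minimal monoidal transducer}
\label{sec:learning}

From now on $M$ is right-n\oe{}therian and $\Min\cL$ has $n < \infty$ states. We
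write $\cL_s$ for the function recognized by its state $s$, and $B$ for the set
formed by these $n$ functions and $\bot$. Every residual of $\cL$ equals $\nu f$
for some $\nu \in M$ and a unique $f \in B$.

We first describe the algorithm, which is summarized in
Appendix~\ref{app:algorithm}. It keeps a finite prefix-closed set $Q$ and a
finite suffix-closed set $T$, both initially $\{e\}$. The \emph{row} of a word
$w$ is $\row(w) = (w^{-1}\cL)|_T$, and membership queries provide the rows of
the words of $Q \cup QA$. For $q \in Q$ with $\row(q) \ne \bot$, let
$\Lambda(q)$ be a left-gcd of $\row(q)$, and define
$R_q(v) \in M \sqcup \{\bot\}$ by
\[
  \cL(qv) = \Lambda(q) R_q(v)
\]
whenever this equation has a solution. By Lemma~\ref{lem:monoid}, the solution
is unique and $R_q|_T$ is left-coprime.

A \emph{closure issue} is a word $qa \in QA$ whose row is not proportional to
the row of any word of $Q$. If there is one, it is added to $Q$. Otherwise the
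algorithm looks for a \emph{consistency issue} and adds it to $T$. This is a
word $at \in AT$ such that one of the following holds for some $q, q' \in Q$:
\begin{itemize}
\item[(C1)] $\row(q) = \bot$ but $\cL(qat) \ne \bot$;
\item[(C2)] $\row(q) \ne \bot$ and $\Lambda(q)$ does not left-divide $\cL(qat)$;
\item[(C3)] $R_q$ and $R_{q'}$ exist on $T \cup \{at\}$ and, for some
  $\chi \in M^\times$, the equality $R_q = \chi R_{q'}$ holds on $T$ but fails
  at $at$.
\end{itemize}

When there is no issue, the algorithm builds a \emph{hypothesis} $\cH$. Its
states are words of $Q$, one for each class of rows other than $\bot$, with $e$
among them if $\row(e) \ne \bot$. Assign to each configuration the row it
predicts:
\[
  \pred{(\delta, h)} = \delta R_h|_T, \qquad \pred{\bot} = \bot.
\]
By Lemma~\ref{lem:monoid}(4), this map is injective, and its image contains
every family proportional to the row of a word of $Q$. We may thus define $\cH$
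by
\begin{equation}
  \label{eq:hypothesis}
  \pred{c_0} = \row(e), \qquad
  \pred{h \odot a} = (R_h(at))_{t \in T}, \qquad
  \tau(h) = R_h(e).
\end{equation}
Indeed, the family $(R_h(at))_{t \in T}$ exists because (C2) does not occur. It
is proportional to $\row(ha)$, hence to the row of a word of $Q$ because there
is no closure issue. If the oracle accepts $\cH$, the algorithm returns it.
Otherwise it adds the counter-example and its prefixes to $Q$, which counts as
one update, as in \cite{Ari25}.

\begin{rem}
  This is \cite[Algorithm~2]{Ari25} in lighter notation. There, $\row(qa)$ is
  also stored as a product $\Lambda(q,a) R(q,a,\cdot)$ with a left-coprime
  second factor, and these factors are compared up to invertibles. By
  Lemma~\ref{lem:monoid}(4), this tests proportionality. The $a$-transition from
  $h$ to $h'$ is given there the output $\eta\chi$, where
  $\Lambda(h,a) = \Lambda(h)\eta$ and $R(h,a,\cdot) = \chi R_{h'}|_T$.
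  Cancelling $\Lambda(h)$ gives \eqref{eq:hypothesis}.

  We treat $\bot$ as in Proposition~3.13 and in the proof of Theorem~4.3 of
  \cite{Ari25}: undefined entries are ignored by left-gcds and remain undefined
  in $R$, and the row $\bot$ gives no state. The computability assumptions made
  there serve only to carry out each iteration, and play no part below.
\end{rem}

Call a word $u$ \emph{covered} if $u^{-1}\cL \sim q^{-1}\cL$ for some $q \in Q$.
The main point is that the hypothesis cannot make a mistake before it has read
an uncovered word.

\begin{lem}
  \label{lem:covered}
  Suppose there is no issue. If every proper prefix of $w$ is covered, then
  $\pred{c_0 \odot w} = \row(w)$ in $\cH$. In particular, $\cH$ outputs $\cL(w)$
  on $w$.
\end{lem}
\begin{proof}
  The second claim is the first one evaluated at $e \in T$. We prove the first
  by induction, the case $w = e$ being part of \eqref{eq:hypothesis}. Let
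  $w = ua$. As $u$ is covered, we can write $u^{-1}\cL = \mu f$ and
  $q^{-1}\cL = \nu f$ with $q \in Q$ and $\mu, \nu \in M$.

  If $\row(q) = \bot$, then $f$ is undefined on $T \cup AT$, since (C1) does not
  occur. Hence $\row(u) = \row(ua) = \bot$. By induction $c_0 \odot u = \bot$,
  so $c_0 \odot ua = \bot$.

  Otherwise $\nu$ left-divides $\row(q)$, so $\Lambda(q) = \nu\eta$ for some
  $\eta$. Since (C2) does not occur, $R_q$ exists on $T \cup AT$, and cancelling
  $\nu$ gives $f = \eta R_q$ on this set. There are a state $h$ and a
  $\chi \in M^\times$ with $R_q = \chi R_h$ on $T$, and this equality extends to
  $AT$ since (C3) does not occur. With $\delta = \mu\eta\chi$ we obtain
  \[
    u^{-1}\cL = \delta R_h \quad \text{on } T \cup AT.
  \]
  On $T$, this equality and the induction hypothesis give
  $c_0 \odot u = (\delta, h)$. On $aT$, it says that
  $\row(ua) = \pred{(\delta, h) \odot a}$.
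\end{proof}

\begin{lem}
  \label{lem:Q}
  Every run makes at most $n$ updates to $Q$.
\end{lem}
\begin{proof}
  A closure issue is not covered, since proportional residuals have proportional
  rows. A counter-example has an uncovered prefix, by Lemma~\ref{lem:covered}.
  So each update increases the number of classes met by
  $\{q^{-1}\cL \mid q \in Q\}$. This number starts at $1$ and is at most
  $|B| = n + 1$.
\end{proof}

\begin{defi}[corrected rank]
  \label{def:rank}
  For a state $s$ of $\Min\cL$, let $\rk^*(s)$ be the supremum of the ranks of
  the left-gcds of $\cL_s|_U$, over the finite suffix-closed sets
  $U \subseteq A^*$ with $\cL_s|_U \ne \bot$. We put
  $\rk^*(\Min\cL) = \sum_s \rk^*(s)$.
\end{defi}

\begin{lem}
  \label{lem:T}
  Every run makes finitely many updates to $T$, and at most
  $n + \rk^*(\Min\cL)$.
\end{lem}
\begin{proof}
  Partition $B$ by the relation $f|_T \sim f'|_T$. This partition can only
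  become finer as $T$ grows, so it changes at most $n$ times. Consider an update
  from $T$ to $T' = T \cup \{at\}$, witnessed by $q$ (and $q'$), and write
  $q^{-1}\cL = \nu f$ with $f \in B$.

  In case (C1), the update separates $f$ from $\bot$. In case (C3), the rows of
  $q$ and $q'$ are proportional over $T$. If they were still proportional over
  $T'$, then $R_q = \eta R_{q'}$ on $T'$ for some $\eta$, because $R_{q'}|_{T'}$
  is left-coprime. Applying (H2) on $T$ would give $\eta = \chi$, contradicting
  (C3). So in both cases the partition changes, and there are at most $n$ such
  updates.

  In case (C2), $f = \cL_s$ for some state $s$, and we charge the update to $s$.
  As before $\Lambda(q) = \nu\eta$, and by cancellation $\eta$ left-divides
  $\cL_s|_T$. By (C2), $\eta$ does not left-divide $\cL_s(at)$. Hence no
  left-gcd of $\cL_s|_T$ left-divides $\cL_s(at)$.

  Let $T_0 \subset T_1 \subset \cdots$ be the values of $T$ just before the
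  successive updates charged to $s$, followed by its value just after the last
  one if there is a last one. Let $\gamma_i$ be a left-gcd of $\cL_s|_{T_i}$.
  Then $\gamma_i = \gamma_{i+1}\upsilon_i$ for some $\upsilon_i$. This factor is
  not invertible, since $\gamma_{i+1}$ left-divides a value of $\cL_s$ that
  $\gamma_i$ does not. By right-n\oe{}therianity, finitely many updates are
  charged to $s$, and their number is at most $\rk\gamma_0 \le \rk^*(s)$.
\end{proof}

\begin{thm}
  \label{thm:main}
  Let $M$ be a right-n\oe{}therian monoid satisfying \textup{(H1)--(H3)}, and
  suppose that $\Min\cL$ has $n < \infty$ states. Every run of
  Algorithm~\ref{alg:learning} terminates and returns $\Min\cL$, up to
  isomorphism. It updates $Q$ at most $n$ times and $T$ at most
  $n + \rk^*(\Min\cL)$ times.
\end{thm}
\begin{proof}
  Each iteration updates $Q$, updates $T$ or returns. Lemmas \ref{lem:Q}
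  and~\ref{lem:T} thus give termination and the bounds.

  The returned transducer $\cH$ recognizes $\cL$, since the oracle accepted it.
  Let $h$ be one of its states. All prefixes of $h$ lie in $Q$, so
  Lemma~\ref{lem:covered} gives $c_0 \odot h = (\Lambda(h), h)$. Hence $h$ is
  reachable, and the function $g_h$ it recognizes satisfies
  $\Lambda(h) g_h = h^{-1}\cL$. By cancellation $g_h|_T = R_h|_T$. These
  restrictions are left-coprime and pairwise non-proportional, so the functions
  $g_h$ are too. Thus $\cH$ is minimal, and Lemma~\ref{lem:minimal} concludes.
\end{proof}

\begin{rem}
  The definition of the rank gives $\rk\gamma \le \rk(\nu\gamma\upsilon)$ for
  all $\nu, \upsilon \in M$. The bound on $T$ can therefore be made more
  explicit.
  \begin{enumerate}
  \item If $M$ is a group, then $\rk^*(\Min\cL) = 0$. For any $M$, if
    $\tau(s) \ne \bot$ then $\rk^*(s) = \rk\tau(s)$, the supremum being attained
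    at $U = \{e\}$. So if all termination values are defined, for instance if
    $\cL$ is total, the bound is $n + \sum_s \rk\tau(s)$.
  \item In general $\rk^*(s)$ may be infinite. However, in the proof of
    Lemma~\ref{lem:T}, $\gamma_0$ is a factor of a defined entry
    $\cL(qt) = \nu\cL_s(t)$ of the table. So a run also makes at most $n(1+m)$
    updates to $T$, where $m$ bounds the ranks of the answers to its membership
    queries. For free monoids and trace monoids, this is a bound on their
    lengths.
  \item If $\cL \ne \bot$, then $T = \{e\}$ already splits $B$ into two blocks,
    and the bound improves to $n - 1 + \rk^*(\Min\cL)$. This is attained in
    Lemma~\ref{lem:counter-example} with $\cL(e)$ undefined, where $n = 2$ and
    $\rk^*(\Min\cL) = k - 1$.
  \end{enumerate}
\end{rem}

\section{Summary and future work}

The analysis of the algorithm reduces to two facts. Each update to $Q$ reaches a
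new class of residuals. Each update to $T$ either separates two such classes or
strictly lowers the left-gcd observed from one state. These facts give every
clause of \cite[Theorem~4.3]{Ari25} except the printed bound on $T$, which is
false and holds once $\rk$ is replaced by $\rk^*$.

Our bound on $T$ allows the algorithm to choose arbitrarily among the available
issues. We leave open whether a more careful choice of suffixes gives a bound
that depends only on the outputs along simple paths of $\Min\cL$.

\appendix
\section{The algorithm}
\label{app:algorithm}

\begin{algorithm}[H]
  \caption{Aristote's algorithm, in the notation of Section~\ref{sec:learning}}
  \label{alg:learning}
  \begin{algorithmic}[1]
    \STATE $Q \gets \{e\}$ and $T \gets \{e\}$
    \LOOP
    \STATE obtain the rows of the words of $Q \cup QA$ by membership queries
    \IF{some $qa \in QA$ is a closure issue}
    \STATE $Q \gets Q \cup \{qa\}$
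    \ELSIF{some $at \in AT$ satisfies (C1), (C2) or (C3)}
    \STATE $T \gets T \cup \{at\}$
    \ELSE
    \STATE submit the hypothesis $\cH$ defined by \eqref{eq:hypothesis} to the
    oracle
    \IF{the oracle answers with a counter-example $w$}
    \STATE $Q \gets Q \cup \{u \mid u \text{ is a prefix of } w\}$
    \ELSE
    \RETURN $\cH$
    \ENDIF
    \ENDIF
    \ENDLOOP
  \end{algorithmic}
\end{algorithm}

\end{document}
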